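\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\om}{\omega}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Hodge integrals and the vanishing of an Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Virasoro constraints and Hodge integrals}
Let $\Mbar_{g,n}$ be the moduli stack of stable pointed complex curves, with
cotangent classes $\psi_i$ and Hodge classes $\lambda_i$. Getzler and
Pandharipande \cite{GP} proved that the degree $0$ part of the Virasoro
conjecture \cite{EHX} implies formula \eqref{one} below when the target is
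$\P^1$, and formula \eqref{two} when it is $\P^2$. The first is known as the
$\lambda_g$ formula, and the second is Faber's intersection number conjecture
\cite{F}. We prove both directly, so the two implications hold with their
hypotheses removed.

\begin{theorem}\label{main}
Put $b_0=1$, and $b_g=\int_{\Mbar_{g,1}}\psi_1^{2g-2}\lambda_g$ for $g>0$. If
$k_i\ge0$ and $\sum k_i=2g-3+n$, then
\begin{equation}\label{one}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g
=\binom{2g-3+n}{k_1,\dots,k_n}\,b_g .
\end{equation}
If $k_i>0$ and $\sum k_i=g-2+n$, so that $g\ge2$, then%
\footnote{The preprint of \cite{GP} has $g-1+n$ here; the dimension of
$\Mbar_{g,n}$ requires $g-2+n$.}
\begin{equation}\label{two}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g\lambda_{g-1}
=\frac{(2g-3+n)!\,(2g-1)!!}{(2g-1)!\,\prod_i(2k_i-1)!!}
\int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1} .
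\end{equation}
\end{theorem}

In \cite{GP}, each formula is the solution of a recursion extracted from the
Virasoro operators. We obtain these recursions from the vanishing of an Euler
class: that of $\om$, respectively $\om^{1/2}$, restricted to a divisor whose
degree exceeds the degree of the line bundle. For $\om$, the class vanishes
because a differential cannot have so many zeros. For $\om^{1/2}$, comparing
an even theta characteristic with an odd one shows that the class equals its
own negative.

The Virasoro conjecture also gives recursions for $\lambda_{g-1}$ and
$\lambda_g\lambda_{g-2}$ integrals, recorded in \cite{GP}. They play no part
in Theorem~\ref{main}, and we do not discuss them.

\subsection{Earlier proofs}
The argument of \cite{GP} became unconditional with Givental's proof of the
Virasoro conjecture for projective spaces \cite{Gi}. Formula \eqref{one} was
first proved by Faber and Pandharipande \cite{FP}, by virtual localization.
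Liu, Liu and Zhou \cite{LLZ} deduced it from the Mari\~no--Vafa formula, and
Goulden, Jackson and Vakil \cite{GJV} from the ELSV formula and the
cut-and-join equation. It also follows from Pandharipande's relations on
curves of compact type \cite{P}, which again rest on localization.

Formula \eqref{two} has been derived from the Witten--Kontsevich theorem
\cite{LX}, from double ramification cycles \cite{BS}, from the $3$-spin
relations \cite{Pi}, and from the $r$-spin relations specialized at $r=1/2$
\cite{GKLS,GZ}. The recent short proof of Blot, Shadrin and Singh \cite{BSS}
starts from theorems of Oberdieck and Pixton on the Gromov--Witten classes of
an elliptic curve, which use the holomorphic anomaly equation. The proof below
needs no stable maps, virtual classes, Hurwitz numbers or integrable
hierarchies. Its only combinatorial step is to add up $n+1$ linear terms.

Several ingredients are borrowed. The recursions and the induction solving
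them come from \cite{GP}. Faber \cite{F} obtained tautological relations by
restricting $\om$ to a moving divisor, and the nilpotence of the theta class
is another known source of relations \cite{RW,CJ}. The quadratic space of
Section~\ref{spin} is Mumford's \cite{M1}. Products of $\psi$ classes are used
to remove rational tails in \cite{BSZ}.

Closest in form is the preprint of Liu and Wang \cite{LW}. Their
Proposition~3.1 writes the linear part of the Virasoro constraints of any
target in terms of a product of divisors, which they interpret by jets. The
push-forward in Corollary~\ref{rec} is the degree $0$ case of that
calculation. They go on to announce the full Virasoro conjecture, by a long
argument in derived geometry which they state they have not yet verified; we
do not use it. Our contribution is the two vanishing arguments of
Sections~\ref{jac} and~\ref{spin}, which we have not found elsewhere.

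\subsection{Two facts about Chow rings}
Chow groups have rational coefficients. We use Grothendieck--Riemann--Roch,
the string equation, Mumford's relation $\lambda_h^2=0$ in genus $h>0$
\cite{M2}, and two general results which do not concern moduli of curves.

\begin{itemize}
\item[(A)] (Deninger--Murre \cite[Theorem 2.19]{DM}.) Let $A$ be an abelian
scheme of relative dimension $h$ over a smooth quasi-projective variety. The
eigenvalues of $[2]^*$ on its Chow ring belong to $\{1,2,4,\dots,2^{2h}\}$.
\item[(B)] (Edidin--Graham \cite[Theorem 1(c)]{EG}.) Let $E$ and $F$ be
isotropic subbundles of rank $d$ in a bundle of rank $2d$ with a nondegenerate
quadratic form, over a connected variety $S$. Then, for any $s\in S$,
$$c_d(E)=(-1)^{d+\dim(E_s\cap F_s)}c_d(F).$$
\end{itemize}

Each smooth stack below admits a proper, generically finite surjection from a
smooth quasi-projective variety, and pull-back along such a map is injective.
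In particular, (A) holds over these stacks. An identity between Chern classes
on a smooth stack also holds as an identity of operators on the cycles of any
stack mapping to it.

\section{The Euler class of a bundle of jets}

We treat the two cases
$$
(c,\alpha)=(1,\lambda_g),\quad g\ge1,\qquad\text{and}\qquad
(c,\alpha)=(\tfrac12,\lambda_g\lambda_{g-1}),\quad g\ge2,
$$
together. Write $(x)_m=x(x+1)\cdots(x+m-1)$ and
$$
\<\tau_{k_1}\cdots\tau_{k_m}\>=\int_{\Mbar_{g,m}}
\psi_1^{k_1}\cdots\psi_m^{k_m}\,\alpha .
$$

Fix integers $k,k_0,\dots,k_n\ge0$, and put $d_0=k_0$ and $d_i=k_i-1$ for
$i\ge1$. Assume that
\begin{equation}\label{dim}
k+d_0+\dots+d_n=c(2g-2),
\end{equation}
which is the dimension condition for
$\<\tau_{k+1}\tau_{k_0}\cdots\tau_{k_n}\>$. Assume also that
\begin{equation}\label{hyp}
\begin{cases}
\text{at least one of $k_1,\dots,k_n$ is zero}, & c=1,\\
\text{none of $k_1,\dots,k_n$ is zero}, & c=\tfrac12 .
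\end{cases}
\end{equation}
Let $p_0,\dots,p_n$ be the markings on $\Mbar_{g,n+1}$. Write
$\sum d_ip_i=P-Q$, where $Q$ is the sum of the $p_i$ with $d_i=-1$ and $P$ is
effective. Thus $Q\ne0$ exactly when $c=1$.

A separating node cuts a curve into two connected pieces, which we call its
\emph{sides}. Define an open substack $M\subset\Mbar_{g,n+1}$ as follows. If
$c=1$, it consists of the curves of compact type on which every side of genus
$0$ contains a point of $Q$. If $c=\frac12$, it consists of the smooth curves.

\begin{lemma}\label{boundary}
The class $\alpha\prod_{i\ge1,\,k_i>0}\psi_i$ annihilates every cycle
supported in the complement of $M$.
\end{lemma}

\begin{proof}
The complement is a union of boundary divisors, so it suffices to pull the
class back by their gluing maps. At a nonseparating node, the residue gives a
trivial quotient of the Hodge bundle, so $\lambda_g=0$. At a node with sides
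of positive genera $h$ and $g-h$, the Hodge bundle splits, and
$\lambda_g\lambda_{g-1}=0$ because $\lambda_h^2=\lambda_{g-h}^2=0$ on the two
factors. Finally, a side of genus $0$ with $m$ markings, none in $Q$, carries
at least $m-1$ of the factors $\psi_i$, while $\dim\Mbar_{0,m+1}=m-2$.
\end{proof}

Let $\pi:\CC\to M$ be the universal curve, $\om$ its relative dualizing sheaf,
and $K=c_1(\om)$. We keep this notation after any base change. Over the base
$\CC$, the family has one more section $y$, which may meet the markings and
the nodes. Let $N$ be a line bundle on this family, or on a base change of it.
The successive Taylor coefficients of a section of $N$ along
$$
Z=P+(k+1)y
$$
take their values in the line bundles
\begin{equation}\label{lines}
p_i^*(N\otimes\om^j)\quad(0\le j<d_i),\qquad
y^*(N(-P)\otimes\om^j)\quad(0\le j\le k).
\end{equation}
Let $e(N)$ be the product of their first Chern classes. Where $y$ is not a
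node, they are the graded pieces of a filtration of $\pi_*(N|_Z)$, and $e(N)$
is the Euler class of that bundle. If $c_1(N)=cK+Q$, then $\deg Z=\deg N+1$ by
\eqref{dim}, and $e(N)$ is the pull-back of
$$
e=\prod_{d_i>0}(c)_{d_i}\psi_i^{d_i}\cdot
\prod_{j=0}^k\bigl((c+j)K-P+Q\bigr)\in A^*(\CC).
$$
Here the classes $\psi_i$ are pulled back from $M$.

\begin{theorem}\label{van}
In both cases, $e=0$.
\end{theorem}

\section{The vanishing theorem for $\lambda_g$}\label{jac}

Let $c=1$. We would like a section of $\om(Q)$ which is nonzero at every node.
The residue theorem forbids this when a side contains no point of $Q$. We get
around it by twisting with a variable line bundle of degree zero.

Let $J\to M$ be the abelian scheme of line bundles of degree zero on every
component. Let $T$ be the universal line bundle on $\CC\times_MJ$, trivialized
along $p_0$, and put $N=\om(Q)\otimes T$. Let $\theta$ be the class of a
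symmetric, relatively ample line bundle on $J$ which is trivial along the zero
section. Since $[2]^*\theta=4\theta$ and $[2]^*c_1(T)=2c_1(T)$, fact (A) gives
\begin{equation}\label{theta}
\theta^gc_1(T)=0,\qquad \theta^g|_A=0,
\end{equation}
where $A$ is any abelian subscheme of relative dimension less than $g$ in the
pull-back of $J$ to a smooth base.

On a connected curve $Y$, a section of a line bundle of multidegree zero which
has a zero vanishes identically. By Serre duality, if $R$ is a finite set of
smooth points of $Y$, then
\begin{equation}\label{h1}
H^1(Y,\om_Y(R)\otimes T)=0\quad
\text{unless $R=\emptyset$ and $T|_Y$ is trivial.}
\end{equation}
As $Q\ne0$, it follows that $\pi_*N$ is a vector bundle on $J$ whose fibres
are the spaces $H^0(N)$. Let $W$ be the total space of its pull-back to
$\CC\times_MJ$, and let $\eta$ be the tautological section of $N$. Fix
$q\in Q$, and let $W^\circ\subset W$ be the open set where $\eta$ is nonzero
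at $q$ and at every node.

\begin{lemma}\label{open}
The class $e(N)$ vanishes on $W^\circ$.
\end{lemma}

\begin{proof}
Impose the vanishing of $\eta$ along $Z$ one order at a time, first at the
markings and then at $y$. On the zero scheme of the preceding conditions, each
new condition is the vanishing of a section of the next line bundle in
\eqref{lines}. The first condition at $y$ forces $y$ to be a smooth point, so
the later ones make sense. The first Chern class of a line bundle takes any
cycle to one supported on the zeros of a given section. Hence $e(N)$ is
supported where $\eta$ vanishes along all of $Z$. This locus is empty, since
$\eta$ is nonzero on every component and so has only $\deg N=\deg Z-1$ zeros.
\end{proof}

\begin{lemma}\label{closed}
If a cycle on $W$ is supported outside $W^\circ$, its product with $\theta^g$
is zero in $A_*(W)$.
\end{lemma}

\begin{proof}
Let $M'\to M$ be either the gluing map of a boundary divisor, with $x$ the
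node, or the identity, with $x=q$. In the second case, we regard the whole
curve as the only side of $x$. Denote base change to $M'$ by a prime. The
complement of $W^\circ$ is covered by the images of the loci
$H=\{\eta(x)=0\}\subset W'$ under the finite maps $W'\to W$. It is therefore
enough to show that $\theta^g$ annihilates the class in $W'$ of a cycle $\xi$
on $H$.

On a side $Y$ of $x$, we have $N|_Y=\om_Y(R+x)\otimes T$, where $R$ consists
of the points of $Q$ on $Y$ other than $x$. At most one side has
$R=\emptyset$, and such a side has positive genus, by the definition of $M$
and because $g\ge1$. If there is such a side, let $A\subset J'$ be the locus
where $T$ is trivial on it. This is an abelian subscheme of relative dimension
less than $g$. Otherwise let $A=\emptyset$.

Away from $A$, \eqref{h1} shows that each side has a section of $N$ with any
prescribed value at $x$, and these sections glue. There, $H$ is a subbundle of
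$W'$ with quotient $x^*N$, and $x^*N\cong x^*T$ by taking the residue. Every
cycle class on a vector bundle is pulled back from the base, so away from $A$
the class of $\xi$ in $W'$ is divisible by $c_1(x^*T)$. By excision,
$$
\xi=c_1(x^*T)\cap\xi_1+\xi_2\quad\text{in }A_*(W'),
$$
with $\xi_2$ supported over $A$. By \eqref{theta}, $\theta^g$ annihilates both
terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van} for $c=1$]
By excision and the two lemmas, $\theta^ge(N)=0$ in
$A^*(W)=A^*(\CC\times_MJ)$. Since $c_1(N)=K+Q+c_1(T)$, the first equation of
\eqref{theta} gives $\theta^ge(N)=\theta^ge$. The push-forward of $\theta^ge$
to $\CC$ is a positive multiple of $e$.
\end{proof}

\section{The vanishing theorem for $\lambda_g\lambda_{g-1}$}\label{spin}

Let $c=\frac12$. The curves are now smooth, $Q=0$, and $Z$ has degree $g$. A
theta characteristic is a line bundle $L$ with an isomorphism $L^2\cong\om$,
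and its parity is that of $h^0(L)$. The stacks of even and of odd theta
characteristics are both proper, \'etale and surjective over $\CM_g$
\cite{M1}. We may therefore replace the base $\CC$ by a smooth connected
variety $S$ over which the family carries a theta characteristic of each
parity.

\begin{proof}[Proof of Theorem \ref{van} for $c=\frac12$]
Let $L$ be either of these theta characteristics. Following Mumford \cite{M1},
give the bundle $\pi_*\bigl(L(Z)/L(-Z)\bigr)$, of rank $2g$, the nondegenerate
symmetric form
$$
(u,v)\longmapsto\sum_{z\in Z}\operatorname{Res}_z(uv).
$$
The subbundle $E=\pi_*\bigl(L/L(-Z)\bigr)$ is isotropic of rank $g$, and
$c_g(E)=e(L)=e$. Since $\deg L(-Z)=-1$ and $\deg L(Z)=2g-1$, the sheaf
$F=\pi_*L(Z)$ is also a subbundle of rank $g$. It is isotropic by the residue
theorem. In each fibre, $E\cap F=H^0(L)$, so (B) gives
$$
e=(-1)^{g+h^0(L)}c_g(F).
$$
On the other hand, $c_1(L)=K/2$, and Grothendieck--Riemann--Roch gives
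$$
\ch(F)=\pi_*\Bigl(\exp(K/2+Z)\,\frac{K}{\exp(K)-1}\Bigr).
$$
Thus $c_g(F)$ is the same for the two choices of $L$, while the signs are
opposite. Hence $e=-e$.
\end{proof}

\section{The degree $0$ Virasoro recursion}

\begin{corollary}\label{rec}
Under the assumptions \eqref{dim} and \eqref{hyp},
\begin{equation}\label{recursion}
(c)_{k+1}\<\tau_{k+1}\tau_{k_0}\cdots\tau_{k_n}\>
=\sum_{i=0}^n(c+d_i)_{k+1}
\<\tau_{k_0}\cdots\tau_{k_i+k}\cdots\tau_{k_n}\>.
\end{equation}
\end{corollary}

\begin{proof}
Put $\psi=K+\sum p_i$ and $\kappa_k=\pi_*\psi^{k+1}$. We have
$$
(c+j)K-P+Q=(c+j)\psi-\sum_i(c+j+d_i)p_i .
$$
The product of any two distinct classes among $\psi,p_0,\dots,p_n$ is zero,
and $\pi_*(-p_i)^{k+1}=-\psi_i^k$. So $\pi_*e=0$ says that
$$
\prod_{d_i>0}\psi_i^{d_i}\cdot
\Bigl((c)_{k+1}\kappa_k-\sum_{i=0}^n(c+d_i)_{k+1}\psi_i^k\Bigr)=0
\quad\text{on }M.
$$
After multiplication by the class of Lemma~\ref{boundary}, this relation holds
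on $\Mbar_{g,n+1}$, and the factor in front becomes
$\alpha\prod\psi_i^{k_i}$. Now integrate, using
$\int\alpha\,\kappa_k\prod\psi_i^{k_i}
=\<\tau_{k+1}\tau_{k_0}\cdots\tau_{k_n}\>$.
\end{proof}

For $c=1$ and $c=\frac12$, these are the recursions obtained in \cite{GP} from
the Virasoro operators of $\P^1$ and $\P^2$. One rescaling solves both.

\begin{proof}[Proof of Theorem \ref{main}]
For a list with $k_1+\dots+k_m=c(2g-2)+m-1$, put
$$
I(k_1,\dots,k_m)=(c)_{k_1}\cdots(c)_{k_m}\<\tau_{k_1}\cdots\tau_{k_m}\>.
$$
Multiplying \eqref{recursion} by $\prod_i(c)_{k_i}$ gives
\begin{align*}
I(k+1,k_0,\dots,k_n)={}&(c+k_0+k)\,I(k_0+k,k_1,\dots,k_n)\\
&+\sum_{i=1}^n(c+k_i-1)\,I(k_0,\dots,k_i+k,\dots,k_n).
\end{align*}
By \eqref{dim}, the coefficients on the right add up to $c(2g-1+n)$.
Consequently, the formula
\begin{equation}\label{closedform}
I(k_1,\dots,k_m)=c^{m-1}\frac{(2g-3+m)!}{(2g-2)!}\,I\bigl(c(2g-2)\bigr)
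\end{equation}
holds for the list on the left if it holds for the shorter lists which occur
on the right with nonzero coefficient.

Let $c=\frac12$. Formula \eqref{closedform} is trivial for $m=1$. Any longer
list of positive integers may be taken as the left side, and the lists on the
right are again positive. So \eqref{closedform} holds for all positive lists.
Since $(\frac12)_a=(2a-1)!!/2^a$, this is \eqref{two}.

Let $c=1$, and consider first the lists containing a zero. For $m=2$,
\eqref{closedform} is the string equation $\<\tau_{2g-1}\tau_0\>=b_g$. For
$m\ge3$, take a positive entry as $k+1$, a zero as $k_n$, and any other entry
as $k_0$. The term $i=n$ has coefficient zero, and every other list on the
right still contains a zero. So \eqref{closedform} holds for all these lists.
In terms of
$$
G_m(x_1,\dots,x_m)=\sum\<\tau_{k_1}\cdots\tau_{k_m}\>\,
x_1^{k_1}\cdots x_m^{k_m},
$$
the string equation now gives
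$$
(x_1+\dots+x_m)\,G_m(x)=G_{m+1}(x,0)=b_g\,(x_1+\dots+x_m)^{2g-2+m}.
$$
Dividing by $x_1+\dots+x_m$ proves \eqref{one} for $g\ge1$. In genus $0$ every
list contains a zero, and \eqref{one} follows by induction from the string
equation alone.
\end{proof}

\end{document}
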